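\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sfb}{{\mathsf b}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hA}{\widehat A}
\newcommand{\hJ}{\widehat J}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
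\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{OPTIMAL SAMPLING AND EFFICIENT ESTIMATION\\ FOR MULTISCALE DIFFUSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the estimation of homogenized coefficients from one path of a Langevin equation whose potential oscillates periodically on a scale $\eps$. We prove, in every dimension, that the usual drift and diffusion estimators, given a long enough record sampled at intervals $\delta$, are consistent if and only if $\eps^2\ll\delta\ll1$. This settles a question of Pavliotis and Stuart. We compute the bias and the limit law of both estimators, and hence the best choice of $\delta$. On a fixed time window even this choice leaves an error of order $\eps^{2/3}$ in the diffusivity. We show that the optimal error over all methods, on a window of length $T$ between $1$ and almost $\eps^{-2}$, is of order $\eps/\sqrt T$. It is attained by a variational estimator which uses neither the period nor the potentials, and which has the optimal asymptotic variance on long windows.
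\end{abstract}

\section{Introduction}\label{sec:intro}

A coarse--grained stochastic model describes a system only on its slow time scale. The data used to calibrate it, in molecular dynamics for instance, usually resolve the fast time scale as well, and this fine structure misleads estimators designed for the coarse model. The common remedy is to keep only one observation in each time interval of length $\delta$. We answer three questions about this remedy for the standard test problem, diffusion in a two--scale potential: which values of $\delta$ work, which value is best, and how much accuracy is lost compared with an optimal use of the path.

The problem was formulated by Pavliotis and Stuart \cite{PS}. With time scales $\eps^2$ and $1$, they showed that the maximum likelihood and quadratic variation estimators fail without subsampling, and that in one dimension both are consistent if $\delta=\eps^a$ with $0<a<1$. They conjectured that the whole range $0<a<2$ is admissible. Their list of open problems also includes the exact range, the optimal rate, the multidimensional case and the use of the discarded data. A conjecture that $a=2/3$ is optimal is recorded in \cite{Pap,GZ}. The drift result was extended to general fast/slow systems in \cite{PPS}, again for $0<a<1$.

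The range $0<a<2$ has been reached for other models and for other estimators. Cotter and Pavliotis \cite{CP} obtained it for the quadratic variation of a particle in a periodic incompressible flow with no slow drift. The sufficiency half of Theorem \ref{t:range}(i) below is the counterpart of their result. Gaussian models are treated in \cite{ABT,Pap}. In particular, Papavasiliou \cite{Pap} computed the error of the quadratic variation exactly for an integrated Ornstein--Uhlenbeck process, and found there the exponents $4/3$ and $2/3$ which appear in Corollary \ref{c:opt}(i). For the model of \cite{PS}, estimators based on filtered data are asymptotically unbiased for filter widths $\eps^a$, $0<a<2$, when the observation time tends to infinity before $\eps\to0$ \cite{AGPSZ,GZ}. See also \cite{APZ} for martingale estimating functions, \cite{BK} for one dimensional limit theorems in which the two limits are taken together, and \cite{LSTW} for a data--driven choice of $\delta$. We know of no earlier proof of the conjectured range for the subsampled drift estimator in this model, and of no sharp error expansion or minimax result for the model.

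The data come from the equation
\begin{equation}\label{e:main}
dx(t)=-\nabla V(x(t))\,dt-\frac1\eps\nabla p\Big(\frac{x(t)}\eps\Big)dt+\sqrt{2\sigma}\,d\beta(t),\qquad \nabla V=\alpha g,
\end{equation}
where $\beta$ is a standard Brownian motion in $\R^d$, $\sigma>0$, and $p$ is a function on $\T^d=\R^d/\Z^d$. The function $g:\R^d\to\R^m$ is known and the matrix $\alpha\in\R^{d\times m}$ is not. The model of \cite{PS} is the case where $g$ is a gradient and $\alpha$ is a multiple of the identity. Put $U=V+p(\cdot/\eps)$ and define probability measures
$$\mu^\eps(dx)\propto e^{-U/\sigma}dx,\qquad \mu(dx)\propto e^{-V/\sigma}dx,\qquad \pi(dy)=\rho(y)\,dy\propto e^{-p/\sigma}dy,$$
the last one on $\T^d$. Let $\LL_0=-\nabla p\cdot\nabla+\sigma\Delta$, and let $\phi:\T^d\to\R^d$ be the solution of the cell problem $\LL_0\phi=\nabla p$, $\pi(\phi)=0$. With $B_{ij}=\delta_{ij}+\partial_j\phi_i$ and $K=\pi(BB^T)$, the homogenized equation is \cite{BLP}
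\begin{equation}\label{e:hom}
dX=-Ag(X)\,dt+\sqrt{2\Sigma}\,d\beta,\qquad A=K\alpha,\quad\Sigma=\sigma K .
\end{equation}
The matrix $K$ is positive definite. We wish to estimate $A$ and $\Sigma$ from a path of \eqref{e:main} on $[0,T]$. Informally, our results are the following; precise versions are in Section \ref{sec:results}.

\begin{theorem}
Given enough data, the subsampled estimators converge to $A$ and $\Sigma$ if and only if $\eps^2\ll\delta\ll1$.
\end{theorem}
\begin{theorem}
The drift bias is smallest for $\delta\asymp\eps$. The best choice for the diffusivity is $\delta\asymp\min(\eps^{4/3}T^{1/3},\eps)$.
\end{theorem}
\begin{theorem}
No estimator of $\Sigma$ has an error of smaller order than $\eps/\sqrt T$. This rate, and the optimal constant, can be attained without knowing the period.
\end{theorem}

The proofs combine the corrector $\phi$ with the reversibility of \eqref{e:main}. We borrow the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ} and the variance bound of Kipnis and Varadhan \cite{KV}. Section \ref{sec:estim} defines the estimators and Section \ref{sec:results} states the theorems. Section \ref{sec:prelim} collects the tools and states three propositions, which are proved in Section \ref{sec:props}. The theorems are deduced in Section \ref{sec:proofs}, and Section \ref{sec:conc} lists what remains open.

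We call a smooth function on $\R^d$ \emph{tame} if it and its gradient grow at most polynomially. For a matrix $S$ and $\xi\in\R^d$ we write $S_\xi=\xi^TS\xi$. All limits are taken as $\eps\to0$, and $\delta$, $N$, $T$ may depend on $\eps$. Constants $C$ do not depend on these four quantities. The following conditions are in force throughout.

\begin{assumptions}\label{a:1}
\leavevmode
\begin{itemize}
\item $p\in C^\infty(\T^d)$ is not constant.
\item $g$ is tame, and $x\cdot\nabla V(x)\ge c_1|x|^2-c_2$ for some $c_1,c_2>0$.
\item The matrix $J=\mu(g\otimes g)$ is invertible.
\item $x(0)$ has law $\mu^\eps$, so that the process is stationary.
\end{itemize}
\end{assumptions}
The second condition gives $\mu$ Gaussian tails. It also implies that $\xi\cdot\nabla V\not\equiv0$ for $\xi\ne0$. Hence $\alpha$ has rank $d$, and the third condition is automatic in the setting of \cite{PS}. We do not require $\nabla V$ to be Lipschitz, so the bistable, quartic and sixth--degree examples of \cite{PS} are covered.

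\section{The Estimators}\label{sec:estim}

Let $T=N\delta$, $x_n=x(n\delta)$ and $\Delta_nf=f(x_{n+1})-f(x_n)$. Sums over $n$ run from $0$ to $N-1$. The subsampled estimators are
\begin{equation}\label{e:est}
\hS=\hS_{N,\delta}=\frac1{2T}\sum_n\Delta_nx\otimes\Delta_nx,\qquad \hA=\Theta\hJ^{-1},
\end{equation}
where
$$\Theta=-\frac1T\sum_n\Delta_nx\otimes g(x_n),\qquad\hJ=\frac1N\sum_ng(x_n)\otimes g(x_n),$$
and $\hA=0$ if $\hJ$ is singular. For $d=m=1$ these are the estimators of \cite{PS}.

Our third estimator uses the whole path, whose quadratic variation determines $\sigma$ exactly. Write
$$\mu_T(F)=\frac1T\int_0^TF(x(t))\,dt,\qquad|F|_T=\mu_T(|F|^2)^{1/2}.$$
The starting point is the classical Dirichlet principle
\begin{equation}\label{e:dirichlet}
K_\xi=\min_{f\in C^\infty(\T^d)}\pi\big(|\xi+\nabla f|^2\big).
\end{equation}
We replace $\pi$ by $\mu_T$, and $f$ by a short sum of rapid waves whose frequencies are chosen by the minimization. Fix $\nu\in(0,1)$ and put $\zeta=\nu/40$. For $\kappa\in\{2,4,8,\dots\}$ let $\Psi_\kappa$ be the finite set of functions
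$$\psi(x)=\sum_{j}|\omega_j|^{-1}\big(a_j\cos(\omega_j\cdot x)+b_j\sin(\omega_j\cdot x)\big)$$
with at most $\kappa^\zeta$ terms, where
$$a_j,b_j\in\kappa^{-3}\Z,\quad|a_j|,|b_j|\le\kappa^\zeta,\qquad\omega_j\in\kappa^{-3}\Z^d,\quad\kappa\le|\omega_j|\le\kappa^2 .$$
Given a cutoff $\kappa_0$, define
\begin{equation}\label{e:var}
Q(\xi)=\inf_{\kappa\ge\kappa_0}\ \min_{\psi\in\Psi_\kappa}\Big\{|\xi+\nabla\psi|_T^2+\kappa^{\nu-2}\Big\},\qquad
\Sigma^*_{ij}=\frac\sigma4\big(Q(e_i+e_j)-Q(e_i-e_j)\big).
\end{equation}
We shall need only that $\kappa_0\le1/\eps$ and that $\kappa_0\to\infty$, however slowly. Apart from this, $\Sigma^*$ uses no information about $\eps$, $p$ or $V$.

The penalty in \eqref{e:var} follows the usual pattern of model selection \cite{BBM}. Empirical Dirichlet forms are minimized for a different purpose, the construction of control variates, in \cite{BDMMR}. For efficiency of occupation measures of single--scale diffusions see \cite{Kut}.

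\section{Statement of Main Results}\label{sec:results}

Call $\xi\in\R^d$ \emph{active} if $\xi\cdot\nabla p\not\equiv0$, or equivalently $\xi\cdot\phi\not\equiv0$. Define
$$\Gamma(t)=\pi\big(\phi\otimes(I-e^{t\LL_0})\phi\big),\qquad\Gamma=\pi(\phi\otimes\phi),\qquad K_t=K+\frac{\Gamma(t)}{\sigma t}.$$
By the spectral theorem and \eqref{e:orth} below, $K_t$ extends continuously to $[0,\infty]$ with $K_0=I$ and $K_\infty=K$. Moreover $\xi^TK_t\xi$ is strictly decreasing in $t$ when $\xi$ is active. The first theorem gives the exact range of sampling intervals, and describes the transition at its lower end.

\begin{theorem}\label{t:range}
\leavevmode
\begin{enumerate}[(i)]
\item $\hS\to\Sigma$ in probability if and only if $N\to\infty$, $\delta\to0$ and $\delta/\eps^2\to\infty$.
\item Let $N,T\to\infty$. Then $\hA\to A$ in probability if and only if $\delta\to0$ and $\delta/\eps^2\to\infty$.
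\item Let $\delta\to0$ and $\delta/\eps^2\to t\in[0,\infty]$. Then, in probability, $\hS\to\sigma K_t$ if $T/(\delta+\eps^2)\to\infty$, and $\hA\to K_t\alpha$ if $T\to\infty$.
\end{enumerate}
\end{theorem}

The next two theorems identify the errors throughout this range. Set
$$r=\delta+\eps^2/\delta\ \ge2\eps,\qquad D=\tfrac12K\mu(\nabla V\otimes\nabla V)K .$$

\begin{theorem}\label{t:diff}
Let $\eps^2\ll\delta\ll1$. Then
$$\E\hS=\Sigma+\frac{\eps^2}\delta\Gamma-\delta D+o(r).$$
For every symmetric matrix $S$, the variance of $\sqrt N\tr S(\hS-\E\hS)$ tends to $2\tr(S\Sigma S\Sigma)$. If $N\to\infty$, this variable converges in law to $\cN(0,2\tr(S\Sigma S\Sigma))$.
\end{theorem}

For a scalar function $v$ define the vectors
$$\sfb_1(v)=\iint B(y)\nabla V(x)\,\big(\phi(y)\cdot\nabla v(x)\big)\,\pi(dy)\mu(dx),\qquad
\sfb_2(v)=\frac\sigma2K\mu\big(\nabla^2V\,K\nabla v\big).$$
Let $A_i=\sfb_i(g)J^{-1}$, where $\sfb_i(g)$ is the matrix with columns $\sfb_i(g_j)$. The large--sample bias of $\hA$ is $b=(\E\Theta)(\E\hJ)^{-1}-A$; it does not depend on $N$.

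\begin{theorem}\label{t:drift}
Let $\eps^2\ll\delta\ll1$. Then
$$b=\frac{\eps^2}{\sigma\delta}\Gamma\alpha+\eps A_1-\delta A_2+o(r).$$
If $T\to\infty$, then $\sqrt T(\hA-A-b)$ converges in law to a centred Gaussian matrix $W$ with $\E W_{ij}W_{kl}=2\Sigma_{ik}(J^{-1})_{jl}$.
\end{theorem}

In particular $\sqrt T(\hA-A)$ converges in law to $W$ whenever $T\to\infty$ and $\eps^2\sqrt T\ll\delta\ll1/\sqrt T$. This is the classical limit for the maximum likelihood estimator with data from \eqref{e:hom} itself. The optimal sampling intervals can now be read off.

\begin{corollary}\label{c:opt}
Let $\xi$ be active, $T\ge1$, and $\mathcal M=\E|\hS_\xi-\Sigma_\xi|^2$.
\begin{enumerate}[(i)]
\item If $\eps T\to0$, the minimum of $\mathcal M$ over $\delta$ is asymptotic to $3(\Gamma_\xi\Sigma_\xi^2\,\eps^2/T)^{2/3}$. It is attained asymptotically if and only if $\delta\sim\delta_*:=(\Gamma_\xi/\Sigma_\xi)^{2/3}\eps^{4/3}T^{1/3}$.
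\item If $\eps T\to\infty$, then $\mathcal M=o(\eps^2)$ if and only if $\delta\sim\eps\sqrt{\Gamma_\xi/D_\xi}$.
\item $b=O(\eps)$ if and only if $\delta\asymp\eps$. When $d=m=1$, $b=o(\eps)$ if and only if $\delta/\eps$ tends to the positive root of $A_2t^2-A_1t-\Gamma\alpha/\sigma=0$.
\end{enumerate}
\end{corollary}

\begin{remark}
The choice $\delta=\eps^{2/3}$ is thus optimal for neither estimator. The fast and slow scales bias $\hS$ in opposite directions, and the point of cancellation depends on $\xi$. This agrees with the experiments of \cite{PS}, where the best rate differed between components. For $d=1$ and $V=\alpha x^2/2$, both biases cancel at $\delta\sim\eps\sqrt{2\Gamma/(A\Sigma)}$.
\end{remark}

The term $\eps^2\Gamma/\delta$ can be removed by extrapolation, as is done for microstructure noise in \cite{ZMA}. Let $\lambda_0>0$ be the spectral gap of $-\LL_0$.

\begin{corollary}\label{c:extra}
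Fix $T$, let $N$ be even, and let $\lambda_0^{-1}\eps^2\log(1/\eps)\le\delta\le C\eps^2\log(1/\eps)$. Then
$$\E\big|2\hS_{N/2,2\delta}-\hS_{N,\delta}-\Sigma\big|^2\le C\eps^2\log(1/\eps).$$
\end{corollary}

The variational estimator removes the logarithm. For fixed $\xi$ put $H_\xi=|B^T\xi|^2-K_\xi$, let $\chi$ solve $-\LL_0\chi=H_\xi$ on $\T^d$, and set
$$c_\xi=K^{-1}\pi(\nabla\chi),\qquad\cV(c)=2\sigma^3\big(\pi(|\nabla\chi|^2)+c^TKc\big).$$
If $p$ is even, then $\chi$ is even and $c_\xi=0$.

\begin{theorem}\label{t:var}
Let $T\ge1$, $\kappa_0\le1/\eps$ and $\kappa_0\to\infty$. Then
$$\Sigma^*-\Sigma=O_{\PP}\big(\eps T^{-1/2}+\eps^{2-\nu}\big).$$
Suppose in addition that $T=o(\eps^{2\nu-2})$, and that either $T\to\infty$ or $c_\xi=0$. Then $\eps^{-1}\sqrt T(\Sigma^*_\xi-\Sigma_\xi)$ converges in law to $\cN(0,\cV(c_\xi))$.
\end{theorem}

To state the lower bound, take $c=0$ or $c=c_\xi$. For $\theta\in\R$ let $\PP_\theta$ be the law on $[0,T]$ of the stationary solution of \eqref{e:main} with potentials
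\begin{equation}\label{e:family}
V_\theta(x)=V(x)-\frac\theta{\sqrt T}\,c\cdot x,\qquad p_\theta=p+\frac{\theta\eps}{\sqrt T}\,h,\qquad h=\chi-c\cdot\phi .
\end{equation}
Let $\Sigma(\theta)$ be the corresponding homogenized diffusivity.

\begin{theorem}\label{t:lower}
Let $\xi$ be active and $T\ge1$. Take either $c=0$, or $c=c_\xi$ and $T\to\infty$. Then $\cV(c)>0$. For any estimators $S^\eps$ based on the whole path, and any continuous even $\ell\ge0$ which is nondecreasing on $[0,\infty)$,
\begin{equation}\label{e:lam}
\sup_{R>0}\ \liminf_{\eps\to0}\ \sup_{|\theta|\le R}\E_\theta\,\ell\Big(\frac{\sqrt T}\eps\big(S^\eps-\Sigma_\xi(\theta)\big)\Big)\ge\E\,\ell\big(\cN(0,\cV(c))\big).
\end{equation}
If $c=c_\xi$ and all the hypotheses of Theorem \ref{t:var} hold, then $\eps^{-1}\sqrt T(\Sigma_\xi^*-\Sigma_\xi(\theta))$ converges in law to $\cN(0,\cV(c))$ under $\PP_\theta$, for every $\theta$.
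\end{theorem}

The case $c=0$ shows that the rate $\eps/\sqrt T$ cannot be improved even if $\eps$, $\sigma$ and $V$ are known. The case $c=c_\xi$ shows that $\Sigma^*$ has the optimal variance as soon as $V$ contains an unknown linear term. For even $p$ the two bounds coincide, and $\Sigma^*$ is efficient already for fixed $T$.

\begin{remark}\label{r:floor}
The term $\eps^{2-\nu}$ is also nearly optimal when $V$ is unknown. The pair $(V+\eps^2\chi(\cdot/\eps),\,p-\eps^2\chi)$ generates the same process as $(V,p)$, and the Hessian of the slow potential changes by a bounded amount. By \eqref{e:deriv} below, $\Sigma_\xi$ changes by $\sigma\eps^2\pi(|\nabla\chi|^2)+O(\eps^4)$. No estimator can have error $o(\eps^2)$ for both pairs, however large $T$ is.
\end{remark}

\section{Preliminary Results}\label{sec:prelim}

For a function $H$ on $\T^d$ we write $H^\eps(x)=H(x/\eps)$. The generator $\LL=-\nabla U\cdot\nabla+\sigma\Delta$ is self--adjoint in $L^2(\mu^\eps)$. We denote the inner product by $\la\cdot,\cdot\ra$, applied componentwise to vectors, and we set
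$$P_t=e^{t\LL},\qquad\cE(f,w)=\sigma\mu^\eps(\nabla f\cdot\nabla w),\qquad\cE_t(f,w)=t^{-1}\la f,(I-P_t)w\ra .$$
The norm in $L^q(\mu^\eps)$, or in $L^q$ of the probability space, is $\|\cdot\|_q$, and $\sd(Y)=\|Y-\E Y\|_2$. The density $d\mu^\eps/d\mu$ is bounded above and below uniformly in $\eps$. So the form domain is $H^1=H^1(\mu)$, in which $C_c^\infty$ is dense, and $\|w\|_{H^1}^2\asymp\|w\|_2^2+\cE(w,w)$. Finally,
$$\tau=\delta/\eps^2,\qquad\bar\tau=\max(1,\tau).$$

The weak form of the cell problem is the first identity below; the others follow on taking $f=\phi_j$:
\begin{equation}\label{e:orth}
\pi(B\nabla f)=0\ \ \text{for all }f\in C^\infty(\T^d),\qquad K=\pi(B)=I-\pi(\nabla\phi\,\nabla\phi^T).
\end{equation}
The corrected coordinate $z(x)=x+\eps\phi^\eps(x)$ satisfies $\LL z=-B^\eps\nabla V$. Thus
\begin{equation}\label{e:z}
dz(x(t))=-B^\eps\nabla V\,dt+dM,\qquad M(t)=\sqrt{2\sigma}\int_0^tB^\eps(x(s))\,d\beta(s).
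\end{equation}

\begin{lemma}\label{l:spec}
The spectral gap of $-\LL$ is at least some $\lambda>0$ independent of $\eps$. For $t>0$ and $0<s\le1$,
\begin{gather*}
0\le\cE_t(w,w)\le\frac{1-e^{-\lambda t}}{\lambda t}\,\cE(w,w),\qquad\|P_tw\|_{H^1}\le C\|w\|_{H^1},\qquad\|P_sw\|_{H^1}\le Cs^{-1/2}\|w\|_2,\\
\|(I-P_s)w\|_2\le C\sqrt s\,\|w\|_{H^1},\qquad\|(I-P_s)w\|_{H^1}\le C\sqrt s\,\|\LL w\|_2 .
\end{gather*}
\end{lemma}
\begin{proof}
A probability measure $e^{-V/\sigma}dx/Z$, with $V\in C^2$ bounded below and $x\cdot\nabla V\ge c|x|$ for some $c>0$ and all large $|x|$, satisfies a Poincar\'e inequality \cite[Cor.~1.6]{BBCG}. The inequality passes to $\mu^\eps$ because the densities are comparable. The displayed bounds follow from the spectral theorem.
\end{proof}

\begin{lemma}\label{l:osc}
Let $H\in C^\infty(\T^d)$ and let $u$ be tame.
\begin{enumerate}[(i)]
\item $\mu^\eps(H^\eps u)-\pi(H)\mu(u)$ is $o(\eps)$, and it is bounded by $C_u\eps\|H\|_\infty$.
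\item If $\pi(H)=0$, then $|\la H^\eps u,w\ra|\le C_u\eps\|H\|_\infty\|w\|_{H^1}$ for all $w\in H^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi=\nabla\Delta^{-1}(H\rho-\pi(H))$ on $\T^d$. It has Lebesgue mean zero, and $\|\Phi\|_\infty\le C\|H\|_\infty$ because the gradient of the Green function is integrable. Integration by parts gives
$$\int(H\rho)^\eps f e^{-V/\sigma}dx=\pi(H)\int fe^{-V/\sigma}dx-\eps\int\Phi^\eps\cdot\nabla\big(fe^{-V/\sigma}\big)dx .$$
For (ii), take $f=uw$ and use the Cauchy--Schwarz inequality. For (i), take $f=u$. The last integral is bounded by $C_u\|H\|_\infty$, and it tends to zero by the Riemann--Lebesgue lemma. Now divide by the same identity with $H=f=1$.
\end{proof}

\begin{lemma}\label{l:relax}
For $H\in C^\infty(\T^d)$ and $t>0$,
$$\big\|P_tH^\eps-(e^{t\LL_0/\eps^2}H)^\eps\big\|_2\le C_H\,\eps\min(1,t/\eps^2).$$
\end{lemma}
\begin{proof}
By elliptic regularity on $\T^d$, the $C^1$ norm of $e^{s\LL_0}H-\pi(H)$ is at most $C_He^{-\lambda_0s}$. By It\^o's formula the difference to be estimated equals
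$$-\frac1\eps\int_0^tP_{t-s}\Big[\nabla V\cdot\big(\nabla e^{s\LL_0/\eps^2}H\big)^\eps\Big]ds .$$
Since $P_{t-s}$ is a contraction, the bound follows.
\end{proof}

For a vector field $G$ put $\Div G=\dv G-\sigma^{-1}\nabla U\cdot G$, so that $\LL=\sigma\Div\nabla$. The next lemma rests on the decomposition of \cite{LZ}.

\begin{lemma}\label{l:fb}
\leavevmode
\begin{enumerate}[(i)]
\item For tame $f$, $q\ge2$ and $t>0$, $\ \|f(x(t))-f(x(0))\|_q\le C_q\sqrt t\,\|\nabla f\|_q$.
\item For bounded smooth $G$ and $\varrho,L>0$, with probability at least $1-4e^{-L}$,
$$|\mu_T(\Div G)|\le\varrho\,|G|_T^2+\frac L{\sigma\varrho T}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
The reversed path $\check x(s)=x(T-s)$ has the same law as $x$. It therefore solves \eqref{e:main} with a Brownian motion $\check\beta$ of its own filtration. Let $I=\int_0^TG(x)\cdot d\beta$ and $\check I=\int_0^TG(\check x)\cdot d\check\beta$. The Stratonovich integral
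$$\int_0^TG(x)\circ dx=\sqrt{2\sigma}\,I+\sigma T\mu_T(\Div G)$$
is a limit of trapezoidal sums, so it changes sign under time reversal. Hence
$$T\mu_T(\Div G)=-(2\sigma)^{-1/2}(I+\check I).$$
With $G=\nabla f$, It\^o's formula now gives $f(x(T))-f(x(0))=\sqrt{\sigma/2}\,(I-\check I)$. Part (i) follows from the Burkholder--Davis--Gundy inequality and stationarity. For (ii), the exponential supermartingale gives $\PP(\pm I>\frac a2T|G|_T^2+L/a)\le e^{-L}$ for $a>0$, and likewise for $\check I$. Take $a=\varrho\sqrt{2\sigma}$.
\end{proof}

\begin{lemma}\label{l:sums}
\leavevmode
\begin{enumerate}[(i)]
\item Let $F_n$ be a fixed functional of the path segment on $[n\delta,(n+1)\delta]$. Then
$$\sd\Big(\frac1N\sum_nF_n\Big)\le C\big(N^{-1/2}+T^{-1/2}\big)\|F_0\|_2 .$$
For $\delta\le1$ the right side is at most $CT^{-1/2}\|F_0\|_2$.
\item If $\pi(H)=0$ and $u$ is tame, then
$$\sd\big(\mu_T(H^\eps u)\big)\le\frac{C_u\eps}{\sqrt T}\|H\|_\infty,\qquad\sd\Big(\frac1N\sum_nH^\eps(x_n)\Big)\le\frac{C(\eps+\sqrt\delta)}{\sqrt T}\|H\|_\infty .$$
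\item If $F(x,x')=-F(x',x)$, then $\|\sum_nF(x_n,x_{n+1})\|_2\le2\sqrt N\,\|F(x_0,x_1)\|_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the Markov property and the spectral gap, $|\mathrm{Cov}(F_0,F_n)|\le e^{-\lambda(n-1)\delta}\|F_0\|_2^2$ for $n\ge1$. Sum this bound.

(ii) We argue as in \cite{KV}. Let $f=H^\eps u-\mu^\eps(H^\eps u)$ and $w=\int_0^\infty P_sf\,ds$. Since $\mu^\eps(w)=0$, Lemma \ref{l:osc}(ii) and the Poincar\'e inequality give
$$\cE(w,w)=\la f,w\ra\le C\eps\|H\|_\infty\,\cE(w,w)^{1/2}.$$
So $\int_0^\infty\la f,P_sf\ra ds\le C\eps^2\|H\|_\infty^2$. The integrand is nonnegative and decreasing. The two variances are therefore at most $2\la f,w\ra/T$ and $\|f\|_2^2/N+2\la f,w\ra/T$ respectively.

(iii) Write $F_n=F(x_n,x_{n+1})$ and $f(x_n)=\E[F_n|x_n]$. Reversibility gives $\E[F_n|x_{n+1}]=-f(x_{n+1})$. In the identity
$$2\sum_nF_n=\sum_n\big(F_n-f(x_n)\big)+\sum_n\big(F_n+f(x_{n+1})\big)+f(x_0)-f(x_N),$$
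the two sums on the right consist of forward and backward martingale differences. Each has norm at most $\sqrt N\|F_0\|_2$.
\end{proof}

From now on $\Delta_nM$ and $\Delta_n\la M\ra$ are the increments of $M$ and of its bracket over $[n\delta,(n+1)\delta]$.

\begin{lemma}\label{l:incr}
For $t,\delta\le1$ and $q\ge2$ we have $\|\la M\ra_t-2\Sigma t\|_q\le C_q\eps\sqrt t$, and
\begin{equation}\label{e:incr}
\Delta_nz=\Delta_nM-\delta K\nabla V(x_n)+R_n,\qquad\|R_n\|_q\le C_q\min\big(\delta,\ \delta^{3/2}+\eps\sqrt\delta\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi(H)=0$ and $-\LL_0f=H$. It\^o's formula gives
$$\int_0^tH^\eps ds=-\eps^2\big[f^\eps(x(s))\big]_0^t+\eps\sqrt{2\sigma}\int_0^t(\nabla f)^\eps\cdot d\beta-\eps\int_0^t\nabla V\cdot(\nabla f)^\eps ds .$$
By Lemma \ref{l:fb}(i) the right side has $L^q$ norm at most $C\eps\sqrt t$. The choice $H=BB^T-K$ proves the first claim. By \eqref{e:z},
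$$R_0=-\int_0^\delta B^\eps\big(\nabla V(x(s))-\nabla V(x_0)\big)ds-\Big(\int_0^\delta(B^\eps-K)\,ds\Big)\nabla V(x_0).$$
Both terms are trivially $O(\delta)$. They are also $O(\delta^{3/2})$ and $O(\eps\sqrt\delta)$ respectively, by Lemma \ref{l:fb}(i), the choice $H=B-K$, and H\"older's inequality.
\end{proof}

The theorems rest on the following three propositions. The first governs the means of both subsampled estimators. For scalar $v\in H^1$ define the vector
$$\sfb(v)=\cE_\delta(x,v)-K\la\nabla V,v\ra,$$
where $x$ stands for the identity map.

\begin{prop}\label{p:bias}
Let $v\in H^1$.
\begin{enumerate}[(i)]
\item For all $\delta>0$, $\ \big|\cE_\delta(x,v)-\delta^{-1}\int_0^\delta K\la\nabla V,P_sv\ra ds\big|\le C(\eps+\bar\tau^{-1})\|v\|_{H^1}$.
\item If $\delta\to0$, then $\sfb(v)-\tau^{-1}\Gamma(\tau)\mu(\nabla v)\to0$. For linear $v$ this difference is $O(\eps+\delta)$.
\item If $\eps^2\ll\delta\ll1$, then $\sfb(v)=\tau^{-1}\Gamma\mu(\nabla v)+\eps\,\sfb_1(v)-\delta\,\sfb_2(v)+o(r)$.
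\end{enumerate}
\end{prop}

\begin{prop}\label{p:fluct}
Let $Z_n=\Delta_nM\otimes\Delta_nM-\Delta_n\la M\ra$. For all $\delta\le1$ and $N\ge1$,
$$\sd\Big(\hS-\frac1{2T}\sum_nZ_n\Big)\le\frac{C(\eps+\delta)}{\sqrt T},\qquad\sd(\hS)\le\frac{C(\eps+\sqrt\delta)}{\sqrt T}.$$
\end{prop}

The third proposition says that the minimization in \eqref{e:var} does almost exactly as well as the true corrector.

\begin{prop}\label{p:oracle}
Let $T\ge1$, $\kappa_0\le1/\eps$ and $\kappa_0\to\infty$. For every $\xi\in\R^d$,
$$Q(\xi)=\big|(B^\eps)^T\xi\big|_T^2+O_\PP(\eps^{2-\nu}).$$
\end{prop}

\section{Proof of Propositions \ref{p:bias}, \ref{p:fluct} and \ref{p:oracle}}\label{sec:props}

\subsection{Proof of Proposition \ref{p:bias}}

Since $x=z-\eps\phi^\eps$ and $\LL z=-B^\eps\nabla V$,
\begin{equation}\label{e:split}
\cE_\delta(x,v)=\frac1\delta\int_0^\delta\la B^\eps\nabla V,P_sv\ra\,ds-\eps\,\cE_\delta(\phi^\eps,v).
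\end{equation}
Lemmas \ref{l:osc}(ii) and \ref{l:spec} give
$$|\la(B^\eps-K)\nabla V,P_sv\ra|\le C\eps\|v\|_{H^1},\qquad|\eps\,\cE_\delta(\phi^\eps,v)|\le C\tau^{-1}\|v\|_{H^1}.$$
The Cauchy--Schwarz inequality for $\cE_\delta\le\cE$ also gives $|\eps\,\cE_\delta(\phi^\eps,v)|\le C\|v\|_{H^1}$. This proves (i). Moreover $|\la\nabla V,(I-P_s)v\ra|=s|\cE_s(\nabla V,v)|\le Cs\|v\|_{H^1}$. Therefore
\begin{equation}\label{e:unif}
|\sfb(v)+\eps\,\cE_\delta(\phi^\eps,v)|\le C(\eps+\delta)\|v\|_{H^1},\qquad|\sfb(v)|\le C(\eps+\delta+\bar\tau^{-1})\|v\|_{H^1}.
\end{equation}
So the remainder in (ii), and the remainder in (iii) divided by $r$, are uniformly bounded linear functionals on $H^1$. By density it suffices to treat $v$ that belongs to $C_c^\infty$ or is linear.

For such $v$ put $u=\phi^\eps\cdot\nabla v$ and $\tilde v=v+\eps u$. The terms of order $1/\eps$ in $\LL\tilde v$ cancel by the cell problem, so $\|\LL\tilde v\|_2\le C$. Write
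$$-\eps\,\cE_\delta(\phi^\eps,v)=\tau^{-1}\la(I-P_\delta)\phi^\eps,u\ra+\frac\eps\delta\int_0^\delta\la P_s\phi^\eps,\LL\tilde v\ra\,ds .$$
Lemma \ref{l:relax} gives $\|P_s\phi^\eps\|_2\le C(\eps+e^{-\lambda_0s/\eps^2})$, so the second term is $O(\eps^2+\eps/\bar\tau)$. In the first term, Lemma \ref{l:relax} lets us replace $P_\delta\phi^\eps$ by $(e^{\tau\LL_0}\phi)^\eps$ at a cost $O(\eps/\bar\tau)$. We then apply Lemma \ref{l:osc}(i), noting that $\|\tau^{-1}(I-e^{\tau\LL_0})\phi\|_\infty\le C/\bar\tau$. The result is
\begin{equation}\label{e:fast}
-\eps\,\cE_\delta(\phi^\eps,v)=\tau^{-1}\Gamma(\tau)\mu(\nabla v)+O(\eps^2+\eps/\bar\tau).
\end{equation}
Together with \eqref{e:unif} this proves (ii).

For (iii), the right side of \eqref{e:fast} is $\tau^{-1}\Gamma\mu(\nabla v)+o(r)$. In the integral in \eqref{e:split} we substitute
$$P_sv=\tilde v+(P_s-I)\tilde v-\eps P_su$$
and treat the three terms in turn. By Lemma \ref{l:osc}(i),
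$$\la B^\eps\nabla V,\tilde v\ra=K\la\nabla V,v\ra+\eps\,\sfb_1(v)+o(\eps).$$
For the second term, Lemmas \ref{l:osc}(ii) and \ref{l:spec} show that replacing $B^\eps$ by $K$ costs $O(\eps\sqrt s)$. They also give
$$K\la\nabla V,(P_s-I)\tilde v\ra=\int_0^sK\la P_t\nabla V,\LL\tilde v\ra\,dt=-s\,\sigma K\mu^\eps(\nabla^2V\,\nabla\tilde v)+O(s^{3/2}).$$
Since $\nabla\tilde v=(B^\eps)^T\nabla v+O(\eps)$ and $\pi(B^T)=K$, the coefficient of $-s$ tends to $2\sfb_2(v)$. The average of the second term over $s\in[0,\delta]$ is thus $-\delta\,\sfb_2(v)+o(r)$. For the third term, the same two lemmas give
$$\|P_su\|_2^2=\la u,P_{2s}u\ra\le C\eps\|P_{2s}u\|_{H^1}\le C\eps s^{-1/2}\|P_su\|_2 .$$
Its average is therefore $O(\eps^2/\sqrt\delta)=o(\eps)$. This proves (iii). \qed

\subsection{Proof of Proposition \ref{p:fluct}}

By polarization it suffices to treat $\hS_\xi$. In this proof $x,z,\phi,M,R_n,Z_n$ denote components along $\xi$, and $\phi_n$ is the value of $\xi\cdot\phi^\eps$ at time $n\delta$. We have
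$$(\Delta_nx)^2=(\Delta_nz)^2-2\eps\,\Delta_nz\,\Delta_n\phi^\eps+\eps^2(\Delta_n\phi^\eps)^2 .$$
We estimate the contribution of each term to $T^{-1}\sum_n(\Delta_nx)^2$.

\emph{First term.} By \eqref{e:incr},
$$(\Delta_nz)^2=Z_n+\Delta_n\la M\ra-2\delta\,\xi\cdot K\nabla V(x_n)\,\Delta_nM+F_n,\qquad\|F_n\|_2\le C\delta(\delta+\eps).$$
By Lemma \ref{l:sums}(ii), $\sd(\la M\ra_T/T)\le C\eps/\sqrt T$. The terms containing $\nabla V$ are martingale differences of norm $O(\delta^{3/2})$, and they contribute $C\delta/\sqrt T$. The $F_n$ contribute $C(\delta+\eps)/\sqrt T$ by Lemma \ref{l:sums}(i).

\emph{Second term.} Under time reversal $\sum_n\phi_{n+1}\Delta_nz$ becomes $-\sum_n\phi_n\Delta_nz$, so these two sums have the same standard deviation. Split $\Delta_nz$ into $\Delta_nM$ and a remainder of norm $O(\delta)$. Martingale orthogonality and Lemma \ref{l:sums}(i) then give $\sd(\eps T^{-1}\sum_n\phi_n\Delta_nz)\le C\eps/\sqrt T$.

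\emph{Third term.} Write
$$\sum_n(\Delta_n\phi^\eps)^2=\phi_N^2-\phi_0^2-2\sum_n\phi_n\big(\phi_{n+1}-P_\delta\phi^\eps(x_n)\big)+2\sum_n\big[\phi^\eps(I-P_\delta)\phi^\eps\big](x_n).$$
By Lemma \ref{l:fb}(i) the boundary term has norm $O(\sqrt T/\eps)$, and the first sum consists of martingale differences of norm $O(\sqrt\delta/\eps)$. After multiplication by $\eps^2/T$, both are $O(\eps/\sqrt T)$. The last sum, multiplied by $\eps^2/T$, is twice the sample mean of $\tau^{-1}\phi^\eps(I-P_\delta)\phi^\eps$. By Lemma \ref{l:relax} this function differs from $H^\eps$ by $O(\eps)$ in $L^2$, where
$$H=\tau^{-1}\phi\,(I-e^{\tau\LL_0})\phi,\qquad\|H\|_\infty\le C/\bar\tau .$$
Parts (i) and (ii) of Lemma \ref{l:sums} bound the standard deviation of the sample mean by $CT^{-1/2}(\eps+(\eps+\sqrt\delta)/\bar\tau)\le C\eps/\sqrt T$.

This proves the first estimate. The second follows because the $Z_n$ are martingale differences of norm $O(\delta)$. \qed

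\subsection{Proof of Proposition \ref{p:oracle}}

Put $F=(B^\eps)^T\xi$ and $\varphi=\eps(\xi\cdot\phi^\eps-\int_{\T^d}\xi\cdot\phi\,dy)$, so that $F=\xi+\nabla\varphi$. Throughout, $\eps$ is sufficiently small.

\emph{Step 1: the upper bound.} The Fourier series of $\varphi$ has the form used to define $\Psi_\kappa$, with frequencies $2\pi l/\eps$, $l\in\Z^d\setminus\{0\}$. Its coefficients $a_l,b_l$ do not depend on $\eps$ and decay faster than any power of $|l|$. Take the dyadic $\kappa\in[1/\eps,2/\eps)$, keep the terms with $|l|\le\kappa^{\zeta/(2d)}$, and round their coefficients and frequencies to the grids. This produces $\psi\in\Psi_\kappa$ with $|\nabla\psi-\nabla\varphi|\le C\eps^2(1+|x|)$. Hence
$$Q(\xi)\le|F|_T^2+\eps^{2-\nu}+O_\PP(\eps^2).$$

\emph{Step 2: a good event.} For the lower bound we must control every $\psi\in\Psi_\kappa$, for every $\kappa\ge\kappa_0$. Fix an integer $k_0\ge1/\zeta$. For $\kappa\le\eps^{-4}$ put
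$$\eta=\max(\eps,1/\kappa),\qquad\Lambda=\eta^{-9\zeta},\qquad w=\psi-\varphi .$$
Then $\eta\le1/\kappa_0$, so $\Lambda\to\infty$ uniformly in $\kappa$. Also $\kappa^{2\zeta}\le\eta^{-8\zeta}$. Letting $\Delta^{-1}$ act termwise on trigonometric series, define
$$w_{2j}=\Delta^{-j}w,\qquad w_{2j-1}=\nabla\Delta^{-j}w\qquad(j\ge0).$$
Thus $w_{-1}=\nabla w$ and $w_0=w$. All frequencies of $w$ have modulus at least $1/\eta$, so
\begin{equation}\label{e:sup}
\|w_k\|_\infty\le(2\kappa^{2\zeta}+C)\,\eta^{k+1}\le\Lambda\eta^{k+1},\qquad-1\le k\le k_0 .
\end{equation}
We apply Lemma \ref{l:fb}(ii) with $L=\kappa^{2\zeta}$ to the following deterministic pairs $(G,\varrho)$:
\begin{align*}
&\big(w_kw_{k+1}/\rho^\eps,\ \Lambda^{-3}\eta^{-2k-4}\big)\ \text{ for }0\le k<k_0,\quad\text{and}\quad\big(wF,\ \Lambda^{-3}\eta^{-2}\big),&&\text{if }\kappa\le\eps^{-4};\\
&(\psi\xi,\ \kappa),&&\text{if }\kappa>\eps^{-4}.
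\end{align*}
Since $\log\#\Psi_\kappa\le C\kappa^\zeta\log\kappa$, we have $\sum_{\kappa\ge\kappa_0}\#\Psi_\kappa\,e^{-\kappa^{2\zeta}}\to0$. So with probability tending to one all these inequalities hold simultaneously.

With probability tending to one we also have $|\nabla V|_T\le\kappa_0^\zeta$ and $|F|_T\le|\xi|$. The first bound is Markov's inequality. The second is an equality if $\xi$ is not active. If $\xi$ is active it holds because $|F|_T^2\to K_\xi<|\xi|^2$ in probability, by Lemmas \ref{l:osc}(i) and \ref{l:sums}(ii). We work on the intersection of all these events.

\emph{Step 3: a Poincar\'e inequality along the path.} Let $\kappa\le\eps^{-4}$ and $0\le k<k_0$. For either parity of $k$, the vector field $G_k=w_kw_{k+1}$ has divergence $|w_k|^2+w_{k-1}\cdot w_{k+1}$. Hence
$$\frac{|w_k|^2+w_{k-1}\cdot w_{k+1}}{\rho^\eps}=\Div\frac{G_k}{\rho^\eps}+\frac{\nabla V\cdot G_k}{\sigma\rho^\eps}.$$
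Apply $\mu_T$ to this identity. The function $\rho$ is bounded above and below, and $|G_k|_T\le\Lambda\eta^{k+2}|w_k|_T$ by \eqref{e:sup}. Step 2 and $T\ge1$ give
$$|w_k|_T^2\le C\Big(|w_{k-1}|_T|w_{k+1}|_T+\Lambda^{-1}|w_k|_T^2+\Lambda^4\eta^{2k+4}+\Lambda^2\eta^{k+2}|w_k|_T\Big).$$
Absorbing the second and fourth terms, we obtain
$$|w_k|_T^2\le C|w_{k-1}|_T|w_{k+1}|_T+C\Lambda^4\eta^{2k+4}.$$
The numbers $r_k=\eta^{-k-1}|w_k|_T+\Lambda^2\eta$ therefore satisfy $r_k/r_{k-1}\le Cr_{k+1}/r_k$. Iterating, and using \eqref{e:sup} once more,
$$\Big(\frac{r_0}{r_{-1}}\Big)^{k_0+1}\le C\prod_{k=0}^{k_0}\frac{r_k}{r_{k-1}}=C\,\frac{r_{k_0}}{r_{-1}}\le\frac C\eta .$$
Thus $r_0\le C\eta^{-\zeta}r_{-1}\le\Lambda r_{-1}$, which implies
\begin{equation}\label{e:poinc}
|w|_T\le\Lambda\eta\big(|\nabla w|_T+\Lambda^2\eta\big).
\end{equation}

\emph{Step 4: the lower bound for $\kappa\le\eps^{-4}$.} We have $\sigma\Div F=\LL(\xi\cdot z)=-F\cdot\nabla V$, and so
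$$F\cdot\nabla w=\Div(wF)+\sigma^{-1}w\,F\cdot\nabla V .$$
By Step 2 and \eqref{e:poinc},
$$|\mu_T(F\cdot\nabla w)|\le C\big(\Lambda^{-3}\eta^{-2}|w|_T^2+\Lambda^4\eta^2+\Lambda|w|_T\big)\le\tfrac12|\nabla w|_T^2+C\Lambda^4\eta^2 .$$
Since $\xi+\nabla\psi=F+\nabla w$ and $\Lambda^4=\eta^{-9\nu/10}$, it follows that
$$|\xi+\nabla\psi|_T^2\ge|F|_T^2-C\Lambda^4\eta^2\ge|F|_T^2-\eta^{2-\nu}\ge|F|_T^2-\kappa^{\nu-2}-\eps^{2-\nu}.$$

\emph{Step 5: the lower bound for $\kappa>\eps^{-4}$.} Here we use
$$\xi\cdot\nabla\psi=\Div(\psi\xi)+\sigma^{-1}\psi\,\xi\cdot\nabla U,\qquad\|\psi\|_\infty\le2\kappa^{2\zeta-1},\qquad|\nabla U|_T\le\kappa^\zeta+C/\eps .$$
Step 2 and $\zeta<1/40$ give $|\mu_T(\xi\cdot\nabla\psi)|\le C\kappa^{4\zeta-1}/\eps\le C\eps^2$. Hence
$$|\xi+\nabla\psi|_T^2\ge|\xi|^2-C\eps^2\ge|F|_T^2-C\eps^2 .$$
Steps 4 and 5 show that $Q(\xi)\ge|F|_T^2-C\eps^{2-\nu}$ on the good event. \qed

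\section{Proof of Main Theorems}\label{sec:proofs}

By reversibility, the columns of $\E\hS$ are $\cE_\delta(x,e_j\cdot x)$. The columns of $\E\Theta$ are $\cE_\delta(x,g_j)$. We also use the integration by parts formula $\mu(v\nabla V)=\sigma\mu(\nabla v)$. Together with Lemma \ref{l:osc}(i) it gives
\begin{equation}\label{e:means}
\E\hS\,e_j=\Sigma e_j+\sfb(e_j\cdot x)+o(\eps),\qquad\E\Theta=A\,\E\hJ+\sfb(g),\qquad\E\hJ=J+o(\eps).
\end{equation}
It also shows that the matrix with columns $\mu(\nabla g_j)$ is $\sigma^{-1}\alpha J$.

\subsection{Proof of Theorem \ref{t:range}}

Decompose
$$\Delta_nx\otimes g(x_n)=\tfrac12\Delta_nx\otimes\big(g(x_n)+g(x_{n+1})\big)-\tfrac12\Delta_nx\otimes\Delta_ng .$$
By Lemma \ref{l:fb}(i), the first term has norm $O(\sqrt\delta)$ and the second has norm $O(\delta)$. The first is antisymmetric in $(x_n,x_{n+1})$. Parts (iii) and (i) of Lemma \ref{l:sums} give, for all $\delta>0$,
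\begin{equation}\label{e:sdtheta}
\sd(\Theta)+\sd(\hJ)\le C\big(N^{-1/2}+T^{-1/2}\big).
\end{equation}
If $\delta\to0$, then \eqref{e:means} and Proposition \ref{p:bias}(ii) give
\begin{equation}\label{e:first}
\E\hS=\sigma K_\tau+O(\eps+\delta),\qquad\E\Theta=K_\tau\alpha J+o(1).
\end{equation}
Part (iii) follows from \eqref{e:sdtheta}, \eqref{e:first} and Proposition \ref{p:fluct}. The case $t=\infty$ proves sufficiency in (i) and (ii).

We turn to necessity. By Lemma \ref{l:fb}(i), $\hS$ is bounded in $L^4$, so $\hS\to\Sigma$ in probability implies convergence in $L^2$. By \eqref{e:sdtheta}, $\hA\to A$ implies $\E\Theta\to AJ$. Suppose that $\eps^2\ll\delta\ll1$ fails, and fix an active $\xi$. Along a subsequence one of the following two cases occurs.

In the first case $\delta\to0$ and $\tau\to t<\infty$. Then $\xi^TK_t\xi>K_\xi$, and $K_t\alpha\ne A$ because $\alpha$ has rank $d$. By \eqref{e:first}, neither mean has the required limit.

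In the second case $\delta\ge\delta_1>0$. Put $q=(1-e^{-\lambda\delta_1})/(\lambda\delta_1)<1$. By Lemmas \ref{l:spec} and \ref{l:osc}(i),
$$\E\hS_\xi=\cE_\delta(\xi\cdot z,\xi\cdot z)+O(\eps)\le q\,\Sigma_\xi+O(\eps).$$
For the drift take $v=\xi\cdot K\nabla V=\xi^TAg$, which has $\mu(v)=0$ and $\mu(v^2)>0$. Proposition \ref{p:bias}(i) and the spectral gap give
$$\xi^T(\E\Theta)A^T\xi=\frac1\delta\int_0^\delta\la v,P_sv\ra\,ds+O(\eps)\le q\,\mu(v^2)+O(\eps),$$
whereas $\xi^TAJA^T\xi=\mu(v^2)$. Again neither mean has the required limit.

Finally, suppose that $\eps^2\ll\delta\ll1$ but $N$ is bounded along a subsequence. Then the variance of $\hS$ does not tend to zero, by Theorem \ref{t:diff}, which we prove next. \qed

\subsection{Proof of Theorem \ref{t:diff}}

For $v=e_j\cdot x$ we have $\sfb_1(v)=0$, because $\mu(\nabla V)=0$. We also have $\sfb_2(v)=De_j$, because $\sigma\mu(\nabla^2V)=\mu(\nabla V\otimes\nabla V)$. The expansion of the mean now follows from \eqref{e:means} and Proposition \ref{p:bias}(iii).

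Put $Y_n=\tr(SZ_n)/(2\delta)$. By Proposition \ref{p:fluct},
$$\Big\|\sqrt N\tr S(\hS-\E\hS)-\frac1{\sqrt N}\sum_nY_n\Big\|_2\le C\big(\eps/\sqrt\delta+\sqrt\delta\big)\to0 .$$
The $Y_n$ are stationary martingale differences with bounded fourth moments. Since $Y_0=\delta^{-1}\int_0^\delta SM\cdot dM$,
$$\E[Y_0^2|x_0]=\delta^{-2}\,\E\Big[\int_0^\delta(SM)^T\,d\la M\ra\,(SM)\,\Big|\,x_0\Big].$$
Write $\la M\ra_t=2\Sigma t+O_t$, where $\|O_t\|_q\le C\eps\sqrt t$ by Lemma \ref{l:incr}. Integration by parts gives
$$\int_0^\delta M_iM_j\,dO=(M_iM_jO)(\delta)-\int_0^\delta O\,d(M_iM_j),$$
and the right side has $L^1$ norm $O(\eps\delta^{3/2})$. Also $\E[M(t)\otimes M(t)|x_0]=2\Sigma t+\E[O_t|x_0]$. Hence
$$\big\|\E[Y_0^2|x_0]-2\tr(S\Sigma S\Sigma)\big\|_1\le C\eps/\sqrt\delta\to0 .$$
This gives the limiting variance. We now use the martingale central limit theorem \cite[Cor.~3.1]{HH} in the following form: the row sums of a martingale difference array are asymptotically normal if the sum of the conditional variances converges in probability to a constant and the sum of the fourth moments tends to zero. Both conditions hold for $Y_n/\sqrt N$ when $N\to\infty$. \qed

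\subsection{Proof of Theorem \ref{t:drift}}

By \eqref{e:means}, $b=\sfb(g)(\E\hJ)^{-1}$. Its expansion follows from Proposition \ref{p:bias}(iii). Next, \eqref{e:incr} gives
$$\Theta-A\hJ=-\frac1T\sum_n\big(\Delta_nM+R_n-\eps\Delta_n\phi^\eps\big)\otimes g(x_n).$$
By Lemma \ref{l:sums}(i), the terms containing $R_n$ contribute a standard deviation of at most $CT^{-1/2}(\sqrt\delta+\eps/\sqrt\delta)$. Summation by parts gives
$$\frac\eps T\sum_n\Delta_n\phi^\eps\otimes g(x_n)=\frac\eps T\big[\phi^\eps\otimes g\big]_{x_0}^{x_N}-\frac1N\sum_n\frac\eps\delta\,\phi^\eps(x_{n+1})\otimes\Delta_ng .$$
By Lemmas \ref{l:fb}(i) and \ref{l:sums}(i), this has standard deviation at most $C\eps/T+C\eps/\sqrt{\delta T}$. Both contributions are $o(T^{-1/2})$. The mean of $\Theta-A\hJ$ is $\sfb(g)$, so
$$\sqrt T\big(\Theta-A\hJ-\sfb(g)\big)=-\frac1{\sqrt T}\sum_n\Delta_nM\otimes g(x_n)+o_\PP(1).$$
By Lemma \ref{l:incr} and \eqref{e:sdtheta}, the conditional covariances of the $(i,j)$ and $(k,l)$ entries of this martingale sum add up to $2\Sigma_{ik}J_{jl}+o_\PP(1)$. The fourth moments add up to $O(1/N)$. The martingale central limit theorem therefore applies. Finally,
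$$\hA-A-b=\big(\Theta-A\hJ-\sfb(g)\big)\hJ^{-1}+\sfb(g)\big(\hJ^{-1}-(\E\hJ)^{-1}\big)$$
when $\hJ$ is invertible. The last term is $o(1)\,O_\PP(T^{-1/2})$, and $\hJ\to J$ in probability. \qed

\subsection{Proof of Corollaries \ref{c:opt} and \ref{c:extra}}

The proof of Theorem \ref{t:range} shows that neither $\mathcal M$ nor $b$ tends to zero unless $\eps^2\ll\delta\ll1$. In that range Theorem \ref{t:diff} gives
$$\mathcal M=\Big(\frac{\eps^2}\delta\Gamma_\xi-\delta D_\xi+o(r)\Big)^2+(2+o(1))\,\Sigma_\xi^2\,\frac\delta T,\qquad\Gamma_\xi,D_\xi>0 .$$
If $\eps T\to0$, then $\eps^2\ll\delta_*\ll\eps$. Any choice with $\mathcal M=O(\delta_*/T)$ has $\delta=O(\delta_*)$. For such a choice $\mathcal M\sim\Sigma_\xi^2\delta_*T^{-1}(t^{-2}+2t)$, where $t=\delta/\delta_*$. The function $t^{-2}+2t$ has its unique minimum $3$ at $t=1$, and this proves (i).

The bias of $\hS_\xi$ is $o(\eps)$ exactly when $\delta\sim\eps\sqrt{\Gamma_\xi/D_\xi}$. For this choice the variance is $O(\eps/T)$, which proves (ii).

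For (iii), note that $\Gamma\alpha\ne0$ and $A_2J\alpha^T=\frac\sigma2K\mu(\nabla^2V\,K\,\nabla^2V)\ne0$. By Theorem \ref{t:drift}, $|b|/\eps$ is bounded if $\delta\asymp\eps$, and it diverges along any subsequence on which $\delta/\eps$ tends to $0$ or $\infty$. When $d=m=1$, $A_2$ has the sign of $\alpha$, so the quadratic has exactly one positive root.

In Corollary \ref{c:extra}, the bias is
$$\tau^{-1}\big(\Gamma(2\tau)-\Gamma(\tau)\big)+O(\eps+\delta)=O(e^{-\lambda_0\tau}+\eps)=O(\eps)$$
by \eqref{e:first}. The variance is $O(\delta)$ by Proposition \ref{p:fluct}. \qed

\subsection{Proof of Theorem \ref{t:var}}

By Proposition \ref{p:oracle} and polarization,
\begin{equation}\label{e:star}
\Sigma^*_\xi-\Sigma_\xi=\sigma\mu_T(H_\xi^\eps)+O_\PP(\eps^{2-\nu})\qquad\text{for every }\xi .
\end{equation}
For $c\in\R^d$ and $h=\chi-c\cdot\phi$, define
$$G(x)=\eps h^\eps(x)-c\cdot x,\qquad\gamma=\nabla h-c=\nabla\chi-B^Tc,\qquad Y=\frac1{\sqrt T}\int_0^T\gamma^\eps(x(t))\cdot d\beta(t).$$
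Then $\nabla G=\gamma^\eps$, and the cell problem gives $\LL G=-\eps^{-1}H_\xi^\eps-\gamma^\eps\cdot\nabla V$. By \eqref{e:orth},
\begin{equation}\label{e:gamma}
\pi(\gamma)=\pi(\nabla\chi)-Kc,\qquad2\sigma^3\pi(|\gamma|^2)=\cV(c).
\end{equation}
The bracket of $Y$ is $|\gamma^\eps|_T^2$, which tends to $\pi(|\gamma|^2)$ in probability by Lemmas \ref{l:osc}(i) and \ref{l:sums}(ii). Hence $Y$ converges in law to $\cN(0,\pi(|\gamma|^2))$.

Now take $c=c_\xi$, so that $\pi(\gamma)=0$. It\^o's formula gives
\begin{equation}\label{e:lin}
\frac{\sqrt T}\eps\mu_T(H_\xi^\eps)=\sqrt{2\sigma}\,Y-\sqrt T\mu_T(\gamma^\eps\cdot\nabla V)-\frac{G(x(T))-G(x(0))}{\sqrt T}.
\end{equation}
By the same two lemmas, the second term on the right has $L^2$ norm $O(\eps\sqrt T)$. The third has norm $O((\eps+|c_\xi|)/\sqrt T)$. Both claims now follow from \eqref{e:star}--\eqref{e:lin}. \qed

\subsection{Proof of Theorem \ref{t:lower}}

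Suppose that $\cV(c)=0$. Then $\chi$ is constant, so $|\xi+\nabla(\xi\cdot\phi)|^2\equiv K_\xi$. Evaluating at a maximum of $\xi\cdot\phi$ gives $K_\xi=|\xi|^2$. By \eqref{e:orth} this contradicts the assumption that $\xi$ is active.

Next we differentiate $K$ with respect to the fast potential. Let $f$ be smooth and periodic, and let $\pi_t$ and $K(t)$ correspond to $p+tf$. Then
$$d\pi_t/d\pi=1-t\sigma^{-1}\big(f-\pi(f)\big)+O(t^2).$$
By \eqref{e:dirichlet}, $K_\xi(t)=\min_u\pi_t(|B^T\xi+\nabla u|^2)$. By \eqref{e:orth}, the cross term in this square is at most $C|t|\,\pi(|\nabla u|^2)^{1/2}$ in modulus. So the choice $u=0$ is optimal up to $O(t^2)$, and
\begin{equation}\label{e:deriv}
K_\xi(t)=K_\xi-t\sigma^{-1}\pi(fH_\xi)+O(t^2)=K_\xi-t\,\pi(\nabla f\cdot\nabla\chi)+O(t^2).
\end{equation}
We keep the notation of the previous proof. For both $c=0$ and $c=c_\xi$, \eqref{e:orth} gives
$$\pi(\nabla h\cdot\nabla\chi)=\pi(|\nabla\chi|^2)+c\cdot\pi(\nabla\chi)=\pi(|\gamma|^2).$$
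Therefore
\begin{equation}\label{e:shift}
\eps^{-1}\sqrt T\big(\Sigma_\xi(\theta)-\Sigma_\xi\big)\to-\theta\sigma\pi(|\gamma|^2).
\end{equation}

The total potential of the family \eqref{e:family} is $U+\theta G/\sqrt T$, and $\nabla G$ is bounded. Girsanov's theorem gives
$$\log\frac{d\PP_\theta}{d\PP_0}=-\frac{\theta Y}{\sqrt{2\sigma}}-\frac{\theta^2}{4\sigma}|\gamma^\eps|_T^2-\frac{\theta G(x(0))}{\sigma\sqrt T}-\log\mu^\eps\big(e^{-\theta G/(\sigma\sqrt T)}\big).$$
The last two terms come from the initial laws. They tend to zero in probability if $c=0$ or $T\to\infty$, because $|G|\le C\eps+|c||x|$ and $\mu$ has Gaussian tails. Thus the family is locally asymptotically normal, with Fisher information $\mathcal I=\pi(|\gamma|^2)/(2\sigma)$.

We apply the H\'ajek--Le Cam local asymptotic minimax theorem \cite[Thm.~3.11.5]{VW}. It states that, in a locally asymptotically normal family with information $\mathcal I$, if the normalized change of the target tends to $\theta k$ for each $\theta$, then the left side of \eqref{e:lam} is at least $\E\ell(\cN(0,k^2/\mathcal I))$. By \eqref{e:shift} and \eqref{e:gamma}, $k^2/\mathcal I=2\sigma^3\pi(|\gamma|^2)=\cV(c)$. This proves \eqref{e:lam}.

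Finally let $c=c_\xi$. Under $\PP_0$, \eqref{e:star} and \eqref{e:lin} give
$$\eps^{-1}\sqrt T(\Sigma^*_\xi-\Sigma_\xi)=\sigma\sqrt{2\sigma}\,Y+o_\PP(1).$$
This variable and the log--likelihood ratio are jointly asymptotically normal, with covariance $-\theta\sigma\pi(|\gamma|^2)$. By Le Cam's third lemma, passing to $\PP_\theta$ shifts the limit law by this covariance. The shift equals the one in \eqref{e:shift}, and the last claim follows. \qed

\section{Conclusions and Future Work}\label{sec:conc}

For the two--scale Langevin model we have reached the following conclusions.
\begin{itemize}
\item Subsampling succeeds exactly when $\delta$ lies strictly between the two time scales, in every dimension.
\item The best interval is of order $\eps$ for the drift. For the diffusivity it is of order $\eps^{4/3}T^{1/3}$ on short windows and of order $\eps$ on long ones.
\item On a fixed window the best subsampled quadratic variation has error of order $\eps^{2/3}$. The optimal error is of order $\eps$, and one extrapolation step comes within a factor $\sqrt{\log(1/\eps)}$ of it.
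\item The optimal rate and variance can be attained without knowing the period.
\end{itemize}
Several questions are left open.
\begin{itemize}
\item The estimator $\Sigma^*$ establishes what is statistically possible, but it is not a practical algorithm. An efficient estimator that is cheap to compute would be valuable.
\item When $c_\xi\ne0$ and either $T$ is fixed or $V$ is known, our upper and lower bounds agree in rate but we have not matched the constants. The factor $\eps^{-\nu}$ between Theorem \ref{t:var} and Remark \ref{r:floor} also remains.
\item We have not determined the optimal variance for estimating $A$ when the fine structure of the path may be used.
\item Reversibility enters most of the proofs. The corresponding results for non--gradient systems, such as those of \cite{PPS}, would need other arguments.
\end{itemize}

\end{document}
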